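\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mI}{\mathcal{I}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\title{A short proof of Bernard's theorem\\ on the number of Mather measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent Abstract:
Consider a Tonelli Lagrangian on a closed manifold with first Betti number
$b_1$, and the potentials for which, in some cohomology class, the set of
Mather measures has dimension at least $k>b_1$. Bernard proved that these
potentials form a countably rectifiable set of codimension $k-b_1$, which is
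meager and Aronszajn-null and has a prevalent complement. We give a short
direct proof. The exceptional Lagrangians satisfy explicit equations, which
state that $k+1$ constrained minimal actions coincide. These equations are
affine along $k$ directions of the space of potentials, and all the
conclusions follow from this fact.

\begin{center}-----\end{center}

\noindent R\'esum\'e:
Nous donnons une preuve courte du th\'eor\`eme de Bernard sur le nombre de
mesures de Mather. Les lagrangiens exceptionnels v\'erifient des \'equations
explicites, qui expriment l'\'egalit\'e de $k+1$ actions minimales sous
contrainte, et qui sont affines dans $k$ directions de l'espace des potentiels.
\end{small}

\section{Introduction}

Throughout, $M$ denotes a closed connected manifold, with an auxiliary
Riemannian metric. A $C^2$ function $L$ on $TM$ is a \emph{Tonelli Lagrangian}
when its restriction to every fiber is superlinear and has a positive definite
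Hessian. Its Euler--Lagrange equation then defines a complete flow on $TM$,
with orbits of the form $(x(t),\dot x(t))$. We write $\mI(L)$ for the set of
compactly supported Borel probability measures preserved by this flow. The
elements of $\mI(L)$ with least action $\int L\,d\mu$ are the \emph{Mather
measures}. They form a non-empty convex set $\mM(L)$. We shall use Mather's
graph theorem \cite[Proposition 4 and Theorem 2]{Mather} in the following form.

\begin{thm}[Mather]\label{graph}
The measures of $\mM(L)$ are all supported in one compact subset of $TM$ on
which the projection $TM\to M$ is injective.
\end{thm}

Let $b_1=\dim H^1(M,\R)$. Represent the classes $c\in H^1(M,\R)$ by smooth
closed forms depending linearly on $c$. Both these forms and the potentials
$V:M\to\R$ are regarded as functions on $TM$. For
$p\in\{2,3,\ldots,\infty\}$, set
$$
\Sigma^p_k(L)=\{V\in C^p(M):\ \dim\mM(L-V+c)\geq k
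\text{ for some } c\in H^1(M,\R)\}.
$$
In a fixed cohomology class, Ma\~n\'e \cite{Mane} showed that a generic
potential has only one Mather measure. Bernard and Contreras \cite{BC} were able
to handle all classes at once:

\begin{thm}[Bernard--Contreras]
For $k>b_1$, the set $\Sigma_k^\infty(L)$ is meager in $C^\infty(M)$.
\end{thm}

Bernard \cite[Theorem 3]{B} then obtained a much more precise statement. The
notions which it involves are recalled in Sections \ref{rect} and \ref{small}.

\begin{thm}[Bernard]\label{main}
For every Tonelli Lagrangian $L$, every $p\in\{2,3,\ldots,\infty\}$ and every
$k>b_1$, the set $\Sigma^p_k(L)$ is countably rectifiable of codimension
$k-b_1$ in $C^p(M)$. It is meager and Aronszajn-null, and its complement is
prevalent.
\end{thm}

The proof in \cite{B} has three layers. The variational principle for closed
measures \cite{Mane,Ba,FS} places the Mather measures in the subdifferential
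of a convex function on a Banach space. A theorem of Zaj\'\i\v cek \cite{Z78}
covers the singular set of this function by Lipschitz graphs. Finally a general
theory of rectifiable sets, based on the perturbation of transversals, shows
that projections of these graphs are small.

The purpose of this note is to prove Theorem \ref{main} without these three
layers. From Lagrangian dynamics we quote only Theorem \ref{graph} and the
classical facts on minimizing curves. The idea is the following. Given $k$
potentials $u=(u_1,\ldots,u_k)$ and $a\in\R^k$, let $m_a(L)$ be the infimum of
the action under the constraint $\int u\,d\mu=a$, over a class of measures
which does not depend on $L$. If $\dim\mM(L)\geq k$, then for a suitable $u$
the averages of $u$ against the Mather measures fill an open set. On this set
$a\mapsto m_a(L)$ is constant, so that
$$
m_{a+re_j}(L)-m_a(L)=0,\qquad j=1,\ldots,k,
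$$
for some rational $a$ and $r>0$, where $(e_j)$ is the standard basis of $\R^k$.
The left-hand sides are Lipschitz in $L$, and adding $\sum t_iu_i$ to $L$ adds
exactly $rt_j$ to the $j$-th of them. The equations thus come already solved
for $t$. Moreover the $u_i$ can be picked from any sequence with dense span,
so no transversal ever has to be perturbed.

The same equations give \cite[Corollary 1]{B}, whose original proof uses in
addition the behavior of rectifiable sets under submersions.

\begin{cor}[Bernard]\label{eps}
Let $k>b_1+1$. The potentials $V\in C^p(M)$ such that
$\dim\mM(L-\epsilon V+c)\geq k$ for some $\epsilon>0$ and some
$c\in H^1(M,\R)$ form a countably rectifiable set of codimension $k-b_1-1$,
which is meager and Aronszajn-null.
\end{cor}

Several of the ideas have earlier sources. Recovering the coordinates of a
singular point of a convex function as differences of partial Legendre
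transforms is Zaj\'\i\v cek's method \cite{Z79}; see \cite{H} and
\cite[Section 4]{RZ} for accounts. Our equations are a dual form of his,
written directly on measures. The function $m_a$ is modeled on Mather's
$\beta$ function, and constraints given by potentials already occur in
\cite{BC}. In ergodic optimization, Morris \cite{Mo} proves prevalent
uniqueness by testing against a dense sequence, and the appendix of \cite{JLLZ}
describes non-uniqueness by the equality of two restricted maxima. These two
works concern codimension one, without parameters. That the slices of a
projected Lipschitz graph are Lipschitz images of the kernel of the projection
is taken from \cite{Z08}. The contribution of this note is the combination of
these ideas into a direct proof of Theorem \ref{main}. We do not reprove the
general results of \cite{B} on arbitrary rectifiable sets, which are not needed.

Sections \ref{rect} and \ref{small} show that equations of the above kind
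define sets which are rectifiable and small. The equations are constructed in
Section \ref{appl}.

\section{Rectifiable sets defined by equations}\label{rect}

We use the definitions of \cite{B}. In a Banach space $B$, a \emph{Lipschitz
graph of codimension $d$} is the graph of a Lipschitz map from a subset of $D$
to $T$, where $B=D\oplus T$, $D$ is closed and $\dim T=d$. A subset of $B$ is
\emph{rectifiable of codimension $d$} if it lies in the image of a Lipschitz
graph of codimension $d+l$ in a Banach space $B_1$ under a continuous linear
surjection $B_1\to B$ whose kernel has finite dimension $l$. A subset of a
Fr\'echet space is rectifiable of codimension $d$ if some continuous linear map
with dense range sends it to such a subset of a Banach space. A set covered by
countably many rectifiable sets of codimension $d$ is \emph{countably
rectifiable of codimension $d$}.

For $t\in\R^k$ and $u=(u_1,\ldots,u_k)\in B^k$, we write
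$t\cdot u=\sum t_iu_i$.

\begin{defn}
A \emph{coordinate along $u$} on the Banach space $B$ is a Lipschitz map
$G:B\to\R^k$ such that
$$
G(x+t\cdot u)=G(x)+t\qquad\text{for all } x\in B,\ t\in\R^k.
$$
\end{defn}

\begin{lem}\label{zero}
The zero set of a coordinate along $u$ is a Lipschitz graph of codimension $k$.
\end{lem}

\begin{proof}
The relation $t\cdot u=0$ forces $t=0$, so the span of the $u_i$ has dimension
$k$. Let $D$ be a closed complement. For $x\in D$, we have $G(x+t\cdot u)=0$
exactly when $t=-G(x)$. The zero set is therefore the graph of
$x\mapsto -G(x)\cdot u$.
\end{proof}

Until the end of Section \ref{small} we fix $p$ and two integers $0\leq b<k$.
The space $C(M)$ carries the uniform norm, and is identified with the second
factor of $\R^b\times C(M)$. To a coordinate $G$ on $\R^b\times C(M)$ along
$u\in C^p(M)^k$ we attach the set
$$
Z^p(G)=\{V\in C^p(M):\ G(c,V)=0\text{ for some } c\in\R^b\}.
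$$

\begin{prop}\label{Zrect}
The set $Z^p(G)$ is rectifiable of codimension $k-b$ in $C^p(M)$.
\end{prop}

\begin{proof}
If $p<\infty$, then $G$ restricts to a coordinate along $u$ on the Banach space
$\R^b\times C^p(M)$. Its zero set is a Lipschitz graph of codimension $k$, and
$Z^p(G)$ is the image of this graph under the projection onto $C^p(M)$, whose
kernel has dimension $b$. If $p=\infty$, the inclusion
$C^\infty(M)\to C^2(M)$ is continuous, has dense range, and sends $Z^\infty(G)$
into $Z^2(G)$.
\end{proof}

\section{Small sets of potentials}\label{small}

A Borel set $Z\subset C^p(M)$ will be called \emph{null along} a tuple
$u\in C^p(M)^k$ if, for every $V\in C^p(M)$, the slice
$\{t\in\R^k: V+t\cdot u\in Z\}$ has Lebesgue measure zero. A sequence is
\emph{total} if its span is dense. Such sequences exist in the separable space
$C^p(M)$.

As in \cite{B}, a set $A\subset C^p(M)$ is \emph{Aronszajn-null} if, for every
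total sequence $(f_i)$, it can be covered by Borel sets $A_i$ with $A_i$ null
along $f_i$. Its complement is \emph{prevalent} if there is a compactly
supported Borel probability measure on $C^p(M)$ for which all translates of $A$
are negligible.

\begin{lem}\label{slice}
The set $Z^p(G)$ is a countable union of closed sets, and it is null along $u$.
\end{lem}

\begin{proof}
For each $n$, the set of those $V$ such that $G(c,V)=0$ for some $|c|\leq n$
is closed, by compactness of the ball. Next, $G(c,V+t\cdot u)=0$ means
$t=-G(c,V)$. The slice through $V$ is thus the range of the Lipschitz map
$c\mapsto -G(c,V)$ from $\R^b$ to $\R^k$. It has measure zero because $b<k$.
\end{proof}

\begin{prop}\label{Zsmall}
Let $A\subset C^p(M)$. Suppose that, for every total sequence $(f_i)$, the set
$A$ is covered by countably many sets $Z^p(G)$, where each $G$ is a coordinate
along a tuple $(f_{i_1},\ldots,f_{i_k})$ with $i_1<\cdots<i_k$. Then $A$ is
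meager and Aronszajn-null, and its complement is prevalent.
\end{prop}

\begin{proof}
A set which is null along some tuple has empty interior. By Lemma \ref{slice},
each $Z^p(G)$ is then a countable union of closed sets with empty interior, and
$A$ is meager.

For prevalence, take a total sequence, rescaled so that
$\|f_i\|_{C^{\min(i,p)}}\leq 2^{-i}$. The map $s\mapsto\sum s_if_i$ is
continuous from the compact cube $[0,1]^\N$ to $C^p(M)$. Let $\rho$ be the
image of the product Lebesgue measure. If $Z$ is null along
$(f_{i_1},\ldots,f_{i_k})$, then so is $Z+V$, and integrating first in
$s_{i_1},\ldots,s_{i_k}$ gives $\rho(Z+V)=0$. Hence all translates of $A$ are
$\rho$-negligible.

For the Aronszajn property we recall a standard argument
\cite[Proposition 6.29]{BL}. Let $Z$ be null along $(u_1,\ldots,u_k)$, with
$k\geq2$. Let $Z_1$ be the set of points $V\in Z$ such that
$\{s\in\R:V+su_1\in Z\}$ has measure zero. This set is Borel by Fubini's
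theorem, and it is null along $u_1$. By Fubini's theorem again, $Z\setminus Z_1$
is null along $(u_2,\ldots,u_k)$. By induction, $Z$ is a union of $k$ Borel
sets, the $j$-th of which is null along $u_j$. Given a total sequence $(f_i)$,
split in this way each set of the corresponding cover, and let $A_i$ be the
union of the countably many pieces which are null along $f_i$.
\end{proof}

\section{Application to Lagrangian systems}\label{appl}

Everything will follow from one statement, which concerns all Tonelli
Lagrangians simultaneously.

\begin{thm}\label{eq}
Let $k\geq1$ and let $(f_i)$ be a total sequence in $C(M)$. There is a
countable family of triples $(K,u,G)$, where $K\subset TM$ is compact,
$u=(f_{i_1},\ldots,f_{i_k})$ with $i_1<\cdots<i_k$, and $G$ is a coordinate
along $u$ on $C(K)$, with the following property. Every Tonelli Lagrangian $L$
with $\dim\mM(L)\geq k$ satisfies $G(L_{|K})=0$ for one of these triples.
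\end{thm}

We first deduce the results announced in the introduction. Restrictions to $K$
are omitted from the notation.

\begin{proof}[Proof of Theorem \ref{main}]
A total sequence in $C^p(M)$ is also total in $C(M)$, so Theorem \ref{eq}
applies to it. For each triple, the map
$$
\tilde G(c,V)=-G(L-V+c)
$$
is a coordinate along $u$ on $H^1(M,\R)\times C(M)$. The countably many sets
$Z^p(\tilde G)$ cover $\Sigma^p_k(L)$. We conclude by Propositions \ref{Zrect}
and \ref{Zsmall}, with $b=b_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eps}]
We have $\mM(L-\epsilon V+c)=\mM(\epsilon^{-1}L-V+\epsilon^{-1}c)$. The same
proof therefore works with $b=b_1+1$ and the coordinates
$(\lambda,c,V)\mapsto -G(\lambda L-V+c)$ on $\R\times H^1(M,\R)\times C(M)$.
\end{proof}

The general statement \cite[Theorem 6]{B} follows as well. There, $L$ is
perturbed within a Fr\'echet space $F$ of functions on $TM$ which contains a
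dense subset of $C(M)$ and maps continuously to each $C(K)$. Choose the $f_i$
in $F$, and apply Lemma \ref{zero} to $f\mapsto-G(L-f)$ on the closure of the
image of $F$ in $C(K)$. The exceptional $f$ lie in the preimages of the
resulting graphs of codimension $k$.

We turn to Theorem \ref{eq}. Let $\mI$ be the union of the sets $\mI(L')$ over
\emph{all} Tonelli Lagrangians $L'$. We need one fact about this class.

\begin{lem}\label{compare}
If $L$ is a Tonelli Lagrangian, $\mu\in\mM(L)$ and $\nu\in\mI$, then
$\int L\,d\mu\leq\int L\,d\nu$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{eq}, granting Lemma \ref{compare}]
There are countably many ways to choose a set $K=\{(x,v):\|v\|\leq n\}$ with
$n\in\N$, a tuple $u=(f_{i_1},\ldots,f_{i_k})$, a point $a_0\in\Q^k$ and a
rational $r>0$. For such a choice, put $a_j=a_0+re_j$ for $1\leq j\leq k$, and
$$
\mI_j=\Big\{\nu\in\mI:\ \nu(K)=1,\ \int u\,d\nu=a_j\Big\},
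\qquad 0\leq j\leq k.
$$
We discard the choice if one of these sets is empty. Otherwise we define, for
$f\in C(K)$,
$$
m_j(f)=\inf_{\nu\in\mI_j}\int f\,d\nu,\qquad
G(f)=\frac1r\big(m_1(f)-m_0(f),\ldots,m_k(f)-m_0(f)\big).
$$
Each $m_j$ is finite and $1$-Lipschitz on $C(K)$, and
$m_j(f+t\cdot u)=m_j(f)+t\cdot a_j$. Since $t\cdot(a_j-a_0)=rt_j$, the map $G$
is a coordinate along $u$.

Now let $L$ be a Tonelli Lagrangian with affinely independent Mather measures
$\mu_0,\ldots,\mu_k$. Let $\Gamma$ be the compact set given by Theorem
\ref{graph}, and choose $K\supset\Gamma$. A signed measure on $\Gamma$ which
annihilates every $f_i$ has zero projection on $M$, hence vanishes. The matrix
$$
\Big(\int f_i\,d(\mu_j-\mu_0)\Big)_{1\leq j\leq k,\ i\in\N}
$$
thus has $k$ independent rows. It then has $k$ independent columns
$i_1<\cdots<i_k$, which we use to define $u$. The points $\int u\,d\mu_j$,
$0\leq j\leq k$, are affinely independent in $\R^k$. So the convex set
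$\{\int u\,d\mu:\mu\in\mM(L)\}$ has non-empty interior, and contains
$a_0,\ldots,a_k$ for a suitable choice of $a_0$ and $r$. For this choice, each
$\mI_j$ contains a Mather measure of $L$. By Lemma \ref{compare}, all the
numbers $m_j(L)$ are equal to the minimal action of $L$, and $G(L)=0$.
\end{proof}

It remains to prove Lemma \ref{compare}. It is a weak form of Ma\~n\'e's
variational principle, for which the classical Krylov--Bogolyubov argument
suffices. We use the following standard facts, see
\cite[Section 2 and Appendices]{Mather} or \cite{F}. By Tonelli's theorem, the
action $\int_0^TL(\gamma,\dot\gamma)\,dt$ has compact sublevel sets in the space
of absolutely continuous curves $[0,T]\to M$, with the uniform topology. Curves
of least action between their endpoints are $C^2$ and solve the
Euler--Lagrange equation. The energy $E=\partial_vL\cdot v-L$ is preserved by
the flow and has compact sublevel sets.

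\begin{proof}[Proof of Lemma \ref{compare}]
Let $\gamma_T$ have least action among all absolutely continuous curves
$[0,T]\to M$, the endpoints being free. Let $\mu_T$ be the image under
$(\gamma_T,\dot\gamma_T)$ of the normalized Lebesgue measure on $[0,T]$. The
measure $\nu$ is invariant under the flow $\phi^t$ of some Tonelli Lagrangian,
and every orbit of this flow is the lift of a curve in $M$. Hence
$$
\int L\,d\nu=\int\Big(\frac1T\int_0^TL(\phi^t(z))\,dt\Big)d\nu(z)
\geq\int L\,d\mu_T.
$$
As the endpoints are free, the first variation formula gives
$\partial_vL(\gamma_T(0),\dot\gamma_T(0))=0$. The energy of $\gamma_T$ is
therefore $-L(\gamma_T(0),\dot\gamma_T(0))$, and all the measures $\mu_T$ are
supported in the compact set $\{E\leq-\min L\}$. Let $\mu_\infty$ be a weak
limit of $\mu_T$ along a sequence $T\to\infty$. Being a limit of averages over
longer and longer orbit segments, it belongs to $\mI(L)$. Consequently
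$\int L\,d\mu\leq\int L\,d\mu_\infty\leq\int L\,d\nu$.
\end{proof}

\end{document}
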